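\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On exact cluster algorithms for fully frustrated Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized cluster algorithms reduce critical slowing down in two dimensional fully frustrated Ising models, but it has not been clear whether they can remove it. We show that a suitable choice of freeze/delete operations turns the bonds into a directed forest that can be generated without a Markov chain. This gives exact, independent configurations of $N$ spins with periodic boundary conditions in expected time $O(N\log N)$. The method applies to the square lattice model uniformly in the temperature, and to the triangular lattice antiferromagnet at its zero temperature critical point. We also prove that the algorithm of Kandel, Ben-Av and Domany cannot match this: its dynamic critical exponent satisfies $z_{exp}\ge 6/11$, whichever rule is used to select the clusters that are flipped.
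\end{abstract}

\section{INTRODUCTION}

Cluster updates~\cite{SW} remove most of the critical slowing down of unfrustrated magnets. With frustration, clusters built link by link absorb nearly the whole lattice at low temperature. Kandel, Ben-Av and Domany (KBD)~\cite{KBD} overcame this for Villain's fully frustrated Ising model (FFIM) on the square lattice~\cite{villain} by freezing bonds a plaquette at a time. They measured $z_{exp}\approx0.55$ at the critical point $T=0$.

Coddington and Han~\cite{CH} made the construction systematic for arbitrary tiles, and found that it works well for the square lattice FFIM and for the triangular antiferromagnet. For the KBD algorithm they measured $z_{exp}=0.66(5)$. A modified flipping rule gave $0.42(4)$ and $0.36(4)$, with data that also allowed logarithmic growth. Kerler and Rehberg~\cite{KR} made an independent study and classified the topology of the KBD clusters.

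Later work has followed two routes. Worm and loop algorithms~\cite{worm} perform well on these models, although their dynamic exponents are known from simulation only. Pfaffian and Kac--Ward methods sample any planar Ising model exactly~\cite{wilson97,TM,liu}. They cost $O(N^{3/2})$ arithmetic operations with nested dissection, or $O(N^{\omega/2})$ with matrix multiplication of exponent $\omega$~\cite{MS}.

Here we prove two results for periodic $L\times L$ lattices. We write $N=L^2$ and $K=J/k_BT$, and count arithmetic on lattice coordinates and the toss of a coin of known bias as single operations.

\medskip\noindent
{\bf A.} {\it For even $L\ge4$ and every $0\le K\le\infty$, the Gibbs distribution of the square lattice FFIM can be sampled exactly in expected time}
\[
O\bigl(N\min\{1+K,\ \log L\}\bigr),
\]
{\it with an absolute implied constant. For $L\ge6$ divisible by 3, a uniformly random ground state of the triangular antiferromagnet can be sampled exactly in expected time $O(N\log L)$.}

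\medskip\noindent
{\bf B.} {\it At $T=0$, let KBD cluster updates alternate with random-site Metropolis sweeps. For every $\delta>0$ there is $c_\delta>0$ such that $\tau_{exp}\ge c_\delta L^{6/11-\delta}$ for all large even $L$, for any flipping rule that depends only on the frozen bonds.}

\medskip
Thus one relaxation time of the KBD algorithm costs at least $N^{14/11-o(1)}$, while an independent sample from the new algorithm costs $O(N\log N)$.

The closest earlier method is restricted to $T=0$ and to planar regions with special boundaries. There ground states are dimer coverings, Temperley's bijection maps them to spanning trees~\cite{KPW}, and Wilson's cycle popping samples the trees~\cite{wilson96}. On a torus the trees become forests with weight 2 for each directed winding cycle~\cite{torus}, whereas cycle popping handles weights up to 1~\cite{KK}. The new steps in A are a forest representation valid at every temperature, and an exact treatment of the weight 2 at constant overhead. The latter borrows the colouring idea of Chayes and Machta~\cite{CM}. Result B is a variational bound in the spirit of Li and Sokal~\cite{LS}, with a height observable of the kind used by Henley for local dynamics~\cite{henley}.

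Section~\ref{sec:alg} develops the algorithm under three conditions on the tiles. Section~\ref{sec:square} verifies them for the square lattice and proves B. Section~\ref{sec:tri} verifies them for the triangular lattice. The letters $c$ and $C$ in estimates denote positive constants independent of $L$ and $K$.

\section{THE DIRECTED CLUSTER ALGORITHM}
\label{sec:alg}

\subsection{Tiles with Entrances and Exits}

Consider the energy $E=-\sum J_{ij}\sigma_i\sigma_j$ with $J_{ij}=\pm J$. A link is satisfied if $J_{ij}\sigma_i\sigma_j>0$. As in Ref.~\cite{CH}, we partition the links into tiles. We suppose that each site lies in two tiles, and call it an {\it entrance} of one and an {\it exit} of the other. Each tile has $d$ entrances and $d$ exits.

Through every exit we draw an {\it arrow}, a straight segment from the centre of its tile to the centre of the tile it enters. A {\it cycle} is a closed sequence of arrows that repeats no tile. Each passage through a tile, from an entrance $a$ to an exit $b$, carries a sign $\epsilon_{ab}$. Let $I_b(\sigma)$ be 1 if $\sigma_a=\epsilon_{ab}\sigma_b$ for all entrances $a$ of the tile with exit $b$, and 0 otherwise. We require the following.

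\begin{itemize}
\item[(i)] For some $0\le r\le1$, the Gibbs weight is proportional to
\begin{equation}
\prod_{\rm tiles}\Bigl[(1-r)2^{-d}+\frac rd\sum_{{\rm exits}\ b}I_b(\sigma)\Bigr].
\label{eq:tile}
\end{equation}
\item[(ii)] Arrows meet only at tile centres. The product of the signs along a cycle is $(-1)^\nu$, where $2\pi\nu$ is the total angle through which the cycle turns.
\item[(iii)] The walk that follows a uniformly random arrow out of each tile is of one of two types. In the square case there are $L^2/2$ tiles, and the walk observed every second step is simple random walk on a square lattice of spacing $s=2$. In the triangular case there are $L^2/3$ tiles, and the walk has three equally likely steps of length $s=\sqrt3$ at angles of $120^\circ$.
\end{itemize}

Expanding (\ref{eq:tile}) selects one operation on each tile. Either all bonds are deleted and the tile is a {\it root}, or one arrow is selected and the entrances are frozen to its exit. Call such a selection $F$, and put
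\[
w(F)=(1-r)^{\#\rm roots}\,(r/d)^{\#\rm arrows}.
\]
Each component of $F$ contains one root or one cycle. In the first case the $d$ entrance spins of the root are free and determine all entrance spins of the component. Summing over them cancels the factor $2^{-d}$. In the second case there are two compatible assignments if the sign of the cycle is positive, and none otherwise.

A contractible simple closed curve has $\nu=\pm1$. A noncontractible, or {\it winding}, simple closed curve on a flat torus has $\nu=0$. To see this, let $h\in\mathbb C$ be its period vector, which is primitive. The map $e^{2\pi iz/h}$ sends a lift of the curve to a simple plane curve going once positively around the origin. That curve has turning number 1, and the map has added 1 to the turning number.

By (ii), therefore, the distribution of $F$ is
\begin{equation}
{\rm Prob}(F)\propto w(F)\,2^{k(F)}\qquad\text{if $F$ has no contractible cycle},
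\label{eq:forest}
\end{equation}
and is zero otherwise. Here $k(F)$ is the number of cycles. Given $F$, choose at random the entrance spins of the roots and one spin on each cycle, and propagate these values backwards along the arrows. This produces an exact Gibbs sample in time $O(N)$. It remains to sample (\ref{eq:forest}).

\subsection{Generating the Forest}

Let $R$ be a possibly empty set of disjoint winding cycles. Define
\[
Z_\alpha(R)=\sum_F w(F)\,\alpha^{k(F)},
\]
where $F$ runs over selections on the tiles outside $R$ with no contractible cycle. Arrows may point into $R$, and $Z_0$ counts the selections with no cycle at all.

The procedure ${\rm Pop}(R)$ gives each tile outside $R$ a stack of independent operations, with probability $1-r$ for a root and $r/d$ for each arrow. Whenever the top entries contain a contractible cycle, the entries on that cycle are removed. Cycles present at the same time are disjoint, so Wilson's argument applies~\cite{wilson96,KK}. The entries removed do not depend on the order of removal, and their possible patterns do not depend on the final selection $F$. Hence $F$ has probability $w(F)/Z_1(R)$.

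To run the procedure, start at any unsettled tile and follow the top arrows, removing each contractible cycle as it closes. Stop at a root, at $R$, at a settled tile, or when a winding cycle closes. The tiles on the remaining path are then settled. Unwrapped coordinates distinguish the two kinds of cycle, so the cost is proportional to the number of stack entries read.

The number of entries read at a tile $v$ is independent of the order, so we may bound it by starting at $v$. Lift the walk to the plane. Every removed cycle is contractible, so an entry of $v$ is read only when the lifted walk is at its starting point. Moreover, the walk has stopped by the time it reaches any other lift of $v$. This gives two bounds on the mean number of entries.

First, the walk survives each step with probability $r$, and its planar return probability at time $t$ is $O(1/t)$. The mean is therefore $O(1-\log(1-r))$.

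Second, view the walk of (iii) on the torus of side $2L$, where it has $n\asymp L^2$ states. Let $y$ be a period vector of length $L$, and let $\hat p$ be the characteristic function of a step. The mean number of visits to 0 before hitting $y$ is
\[
\frac1n\sum_{q\ne0}\frac{2-2\cos(q\cdot y)}{1-\hat p(q)}=O(\log L),
\]
because ${\rm Re}\,(1-\hat p(q))\ge c|q|^2$ in the Brillouin zone. Uniformly in $R$, the expected cost of ${\rm Pop}(R)$ is thus
\begin{equation}
O\bigl(N\min\{1-\log(1-r),\ \log L\}\bigr).
\label{eq:cost}
\end{equation}

\subsection{A Bound on the Winding Cycles}

${\rm Pop}$ gives winding cycles weight 1 instead of 2. The correction rests on the bounds
\begin{equation}
Z_2(R)\le43\,Z_0(R),\qquad Z_1(R)\le22\,Z_0(R)\qquad(R\ne\emptyset).
\label{eq:ratio}
\end{equation}
The second follows from the first, since $Z_2-Z_0\ge2(Z_1-Z_0)$.

To prove the first, let $h$ be the period vector of a cycle of $R$. A winding cycle disjoint from it has period $\pm h$. Every closed walk outside $R$ therefore has period $mh$ for some integer $m$. Since $h$ is primitive, we can put minus signs on the arrows crossing a suitable seam of the torus, so that their product $\chi$ along such a walk is $(-1)^m$.

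Let $P$ be the matrix with entry $r/d$ for each arrow between tiles outside $R$, and let $P_\chi$ be its signed version. Each row of $1-P_\chi$ is an average over the operations on one tile. Expanding the determinant row by row gives Forman's identity~\cite{forman},
\[
\det(1-P_\chi)=\sum_{{\rm all}\ F}w(F)\prod_{{\rm cycles}\ \gamma\subset F}\bigl(1-\chi(\gamma)\bigr)=Z_2(R).
\]
In the same way $\det(1-P)=Z_0(R)$. The spectral radius of $P$ is below 1, since every tile can reach $R$ along arrows. Consequently
\begin{equation}
\log\frac{Z_2(R)}{Z_0(R)}=\sum_{t\ge1}\frac{{\rm tr}\,P^t-{\rm tr}\,P_\chi^t}{t}
\le\frac{2L^2}{s^2}\sum_{m\ \rm odd}\ \sum_{t\ge1}\frac{p_t(mh)}t .
\label{eq:loops}
\end{equation}
Here $m$ takes both signs, and $p_t$ is the $t$-step distribution of the planar walk in (iii). We have dropped the constraint of avoiding $R$ and replaced $r$ by 1. In the square case closed walks have even length, which changes the prefactor $L^2/2$ to $L^2/s^2$.

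Choose coordinates in which the steps are $(\pm1,0),(0,\pm1)$, or $(1,0)$, $(0,1)$, $(-1,-1)$. By symmetry we may take $mh=(a,b)$ with $0\le b\le a$. In both cases $a\ge|m|L/s$; for the triangular walk this follows from $|mh|^2=3(a^2-ab+b^2)\le3a^2$.

The first coordinate increases by at most 1 per step. By the cycle lemma, exactly $a$ of the $t$ cyclic shifts of a $t$-step walk to $(a,b)$ first reach level $a$ at time $t$. It follows that
\begin{equation}
\sum_t\frac{p_t(a,b)}t=\frac1a\,{\rm Prob}\{\text{level $a$ is first reached at }(a,b)\}
\le\frac1{2\pi a}\int_{-\pi}^{\pi}|\psi(\theta)|^a\,d\theta .
\label{eq:ballot}
\end{equation}
Here $\psi$ is the characteristic function of the second coordinate on first reaching level 1. Conditioning on the first step gives, in the two cases,
\[
4\psi=1+2\psi\cos\theta+\psi^2,\qquad 3\psi=1+e^{i\theta}\psi+e^{-i\theta}\psi^2 .
\]
Since $4-2\cos\theta\ge|3-e^{i\theta}|$, both imply
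\[
(|\psi|+|\psi|^{-1})^2\ge|3-e^{i\theta}|^2=4+12\sin^2(\theta/2).
\]
Writing $|\psi|=e^{-\kappa}$, we get $\sinh\kappa\ge\sqrt3\,|\theta|/\pi$. Concavity of the inverse hyperbolic sine then gives $\kappa\ge(|\theta|/\pi)\log(2+\sqrt3)$. So (\ref{eq:ballot}) is at most $0.76/a^2$, and (\ref{eq:loops}) is at most
\[
1.52\sum_{m\ \rm odd}m^{-2}=0.38\,\pi^2<\log43 .
\]
This proves (\ref{eq:ratio}).

\subsection{The Exact Algorithm}

For $R\ne\emptyset$, let $p=Z_0(R)/Z_1(R)\ge1/22$. This is the probability that ${\rm Pop}(R)$ creates no cycle, so a call to ${\rm Pop}(R)$ supplies a coin of bias $1-p$. We need a coin of bias $1/(44p)$.

Huber~\cite[Theorem 1]{huber} gives an algorithm that turns coins of unknown bias $x\le(1-\eta)/A$ into an exact coin of bias $Ax$, using at most $9.5A/\eta$ of them on average. Apply it with $x=1-p$, $A=44/43$ and $\eta=1/43$. Draw $j\ge0$ with probability $A^{-j}/44$, and report heads if $j$ independent coins of bias $Ax$ all show heads. The probability of heads is
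\[
\frac1{44}\sum_{j\ge0}(1-p)^j=\frac1{44p},
\]
and the mean number of calls to ${\rm Pop}$ is bounded by a constant.

The sampler repeats the following round until it accepts.
\begin{enumerate}
\item Run ${\rm Pop}(\emptyset)$. If the result has no cycle, accept it with probability $1/88$, and end the round. Otherwise keep only its set of cycles $R$.
\item Toss the coin of bias $Z_1(R)/(44Z_0(R))$. On tails, end the round.
\item Let $F$ consist of $R$ and the result of a new call to ${\rm Pop}(R)$. Accept $F$ with probability $2^{k-1}/(2^k-1)$, where $k$ is its total number of cycles.
\end{enumerate}
The probability of obtaining a given $R$ in step 1 and a given $F\supset R$ in step 3 is
\[
\frac{w(R)Z_0(R)}{Z_1(\emptyset)}\cdot\frac{Z_1(R)}{44Z_0(R)}\cdot\frac{w(F\setminus R)}{Z_1(R)}=\frac{w(F)}{44Z_1(\emptyset)} .
\]
There are $2^k-1$ choices of $R$. A round therefore accepts $F$ with probability $2^kw(F)/(88Z_1(\emptyset))$, and this formula also holds for $k=0$. The output has exactly the distribution (\ref{eq:forest}). Since $Z_2(\emptyset)\ge Z_1(\emptyset)$, the mean number of rounds is at most 88. The expected total cost is thus again given by (\ref{eq:cost}).

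The constant overhead is large, but it can be avoided when only averages are wanted. One calls ${\rm Pop}(\emptyset)$ once per sample and gives the sample weight $2^k$. Splitting the cycles into two classes shows that
\[
Z_4(\emptyset)=\sum_R2^{|R|}w(R)Z_2(R)\le Z_2(\emptyset)+43\sum_{R\ne\emptyset}2^{|R|}w(R)Z_0(R)\le44Z_2(\emptyset).
\]
These independent weighted samples therefore satisfy $\langle4^k\rangle/\langle2^k\rangle^2\le44$ at every size and temperature.

\section{THE SQUARE LATTICE FULLY FRUSTRATED ISING MODEL}
\label{sec:square}

Let the vertical links in even columns be antiferromagnetic and all other links ferromagnetic. Every plaquette then has one or three unsatisfied links, and in a ground state it has exactly one. Colour the plaquette with lower left corner $(i,j)$ black if $i+j$ is even, and white otherwise.

\subsection{The Directed Algorithm}
\label{sec:sqdir}

The tiles are the black plaquettes. If $i$ and $j$ are even, the exits are $(i,j)$ and $(i+1,j+1)$. If they are odd, the exits are $(i+1,j)$ and $(i,j+1)$. The other two corners are the entrances. Each link of a tile joins an entrance $a$ to an exit $b$, and we put $\epsilon_{ab}=J_{ab}/J$.

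Thus $I_b=1$ when both links of the tile at $b$ are satisfied. For the two exits $b$ and $b'$, the sum $I_b+I_{b'}$ is 1 if the tile has one unsatisfied link and 0 if it has three. The Boltzmann factor of the tile is therefore
\[
e^{-2K}+(e^{2K}-e^{-2K})(I_b+I_{b'})=4\cosh2K\,\Bigl[\frac{1-r}4+\frac r2(I_b+I_{b'})\Bigr],
\]
with $r=\tanh2K$. This is (i), including the limit $r=1$. In the language of Ref.~\cite{CH}, we use two of the four angled operations, alternating the pair from one row of tiles to the next.

The arrows run along the diagonals of black plaquettes and do not cross. A path of arrows turns by $\pm90^\circ$ in each tile, and the link from entrance to exit bisects its incoming and outgoing directions. With our choice of exits, vertical links are traversed downwards in even columns and upwards in odd columns. A passage is therefore negative exactly when the direction of the path turns through ``down''. The signed number of such turns is $\nu$. This proves (ii), in fact for any closed sequence of passages.

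The steps of the walk alternate between $\pm(1,1)$ and $\pm(1,-1)$, which gives (iii). Since $1-r\ge e^{-4K}$, equation (\ref{eq:cost}) proves the first half of A.

\subsection{The KBD Clusters}

We now turn to B, and take $T=0$ with the uniform distribution on ground states. In each black plaquette the KBD update freezes the two links perpendicular to the unsatisfied one. We show that flipping the resulting clusters seldom changes the unsatisfied links in a small region. Translation by $(0,1)$ exchanges the two colours, so the estimate also holds when the colour used for the tiles is chosen at random.

The white plaquettes form two mutually dual square lattices $\Gamma$ and $\Gamma^*$, each a torus of side $L/2$. In this subsection their spacing is the unit of length. Each black plaquette is the crossing of an edge of $\Gamma$ and an edge of $\Gamma^*$. Following Temperley, direct an edge out of each white plaquette across its unsatisfied link. Each black plaquette then carries exactly one directed edge.

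Let $D\subset\Gamma$ and $D^*\subset\Gamma^*$ be the resulting edge sets with their directions forgotten. The frozen links are the boundary of the region made of the plaquettes of $\Gamma$ and the black plaquettes on $D$. They determine $D$ and are determined by it, and the clusters are the boundary curves.

A spin configuration that satisfies all these frozen links has one unsatisfied link in each black plaquette. It is hence a ground state, and it has the same $D$. Each boundary curve is a closed sequence of passages, and remains simple when these are drawn as quarter circles. By section~\ref{sec:sqdir}, it admits two spin assignments if it winds and none otherwise. The boundary curves all wind precisely when each component of $D$ has exactly one cycle and that cycle winds. A set $D$ with $k$ such components has $2k$ boundary curves, so
\begin{equation}
{\rm Prob}(D)\propto4^{k}.
\label{eq:D}
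\end{equation}
The same holds for $D^*$ (compare Refs.~\cite{KR,torus}).

Let $B_n$ be a ball of radius $n\le L/16$ about a vertex of $\Gamma$. Let $W_n$ be its uniform spanning tree with wired boundary, regarded as a set of lattice edges. We first show that
\begin{equation}
W_n\text{ and }D\text{ can be coupled so that }W_n\subset D .
\label{eq:dom}
\end{equation}

A subspace $X$ of the edge space defines a distribution on edge sets, proportional to the squared maximal minors of a matrix whose rows are a basis of $X$. By Lyons~\cite[Theorem 6.2]{lyons}, if $X'\subset X$, the two samples can be coupled so that the first is contained in the second.

Take the incidence matrix of $\Gamma$ with one of the three boundary conditions $\chi$ that are antiperiodic in at least one direction. Its squared minor on $D$ is $\prod_\gamma(1-\chi(\gamma))^2$ if each component has exactly one cycle $\gamma$, and is zero otherwise. Disjoint winding cycles have a common primitive period up to sign, on which exactly two of the three $\chi$ equal $-1$. So (\ref{eq:D}) is a mixture of the three corresponding distributions. Place the seams away from $B_n$. The rows indexed by $B_n$ then span the subspace that defines $W_n$, and (\ref{eq:dom}) follows.

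Next we show that, for fixed $\delta>0$ and $n^{1/4}\le\ell\le n/8$,
\begin{equation}
{\rm Prob}\{W_n\text{ does not connect all of }B_\ell\}\le C_\delta\,n^{\delta}(\ell/n)^{3/4}.
\label{eq:conn}
\end{equation}
Build $W_n$ by Wilson's algorithm, beginning with a loop-erased walk from the centre. Let $\zeta$ be the part of that path after its last visit to $B_{4\ell}$. Let $u(x)$ be the probability that an independent walk from $x$ leaves $B_n$ without meeting $\zeta$.

The mean of $u(0)$ is Masson's quantity ${\rm Es}(4\ell,n)$. He proves that ${\rm Es}(m,n)\le C\,{\rm Es}(n)/{\rm Es}(m)$ and ${\rm Es}(n)=n^{-3/4+o(1)}$, where ${\rm Es}(n)$ is the probability of avoiding the whole loop-erased path after the start~\cite[section 1.2]{masson}. Since $u$ is harmonic in $B_{4\ell}$, Harnack's inequality gives $u\le Cu(0)$ on $B_{2\ell}$.

Continue the algorithm from the $O(\ell^{\delta/2})$ points of a grid of spacing about $\ell^{1-\delta/4}$ in $B_{2\ell}$. The probability that one of them fails to join the first path is at most $C\ell^{\delta/2}\,{\rm Es}(4\ell,n)$, which is within the bound (\ref{eq:conn}).

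Suppose that they all join. Every point of $B_{3\ell/2}$ is then within one grid spacing of a tree path that reaches the boundary of $B_n$. By the Beurling estimate~\cite{LL}, a walk from such a point hits the tree with probability at least $1/2$ before moving a fixed number of grid spacings. A walk from $B_\ell$ therefore leaves $B_{3\ell/2}$ without hitting the tree with probability at most $\exp(-c\ell^{\delta/4})$. Summing over the starting points completes the proof of (\ref{eq:conn}).

Take a spin site as origin. Let $G(\ell,n)$ be the following event: for every edge $e$ of $D\cup D^*$ with midpoint within distance $\ell$ of the origin, the ends of the dual edge $e^*$ are joined in the other edge set, by a path within distance $2n$ of the origin. Apply (\ref{eq:dom}) and (\ref{eq:conn}) to $\Gamma$ and $\Gamma^*$, with $2\ell$ in place of $\ell$. This gives
\begin{equation}
{\rm Prob}\{G(\ell,n)\text{ fails}\}\le C_\delta\,n^\delta(\ell/n)^{3/4}\qquad(n^{1/4}\le\ell\le n/16).
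\label{eq:G}
\end{equation}

On $G(\ell,n)$ the direction of every such edge is forced. Say $e\in D$. The joining path and $e^*$ form a simple closed curve that crosses $D$ only at $e$. If it encloses $j$ vertices of $\Gamma$, at most $j-1$ edges of $D$ lie inside, because $D$ has no contractible cycle. The $j$ vertices need $j$ distinct outgoing edges, so $e$ must point outwards.

The unsatisfied links near the origin are thus determined by the part of $D$ within distance $2n+1$. In particular, on $G(\ell,n)$ no flip of KBD clusters can change them.

\subsection{The Dynamic Critical Exponent}

Let $\cal C$ be the transition matrix of the cluster update. It is symmetric, since the update preserves $D$ and flipping the same clusters again undoes it. Let ${\cal M}={\cal M}_1^N$, where ${\cal M}_1$ is a Metropolis update at a random site. Since ${\cal M}_1$ is symmetric and $N$ is even, we have $0\le{\cal M}\le1$ and $1-{\cal M}\le N(1-{\cal M}_1)$. By definition, $e^{-1/\tau_{exp}}$ is the spectral radius of $\cal CM$ on functions of mean zero. We do not need to assume ergodicity.

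A ground state has a height function $H$ on the sites of any disc, defined up to a constant. Along a link with a black plaquette on its left, $H$ changes by $1/4$ if the link is satisfied and by $-3/4$ if not. An allowed single spin flip changes $H$ by $\pm1$ at that site only.

Fix a smooth, odd, nonzero function $\varphi$ supported in the unit disc. With $x$ in units of the spin lattice, define
\[
\ell=L^{3/11},\qquad \Phi=\ell^{-2}\sum_x\varphi(x/\ell)H(x),\qquad g=\sin\Phi .
\]
Because $\varphi$ is odd, the constant in $H$ drops out. So $g$ depends only on the unsatisfied links in the region covered by $G(\ell,n)$.

We first check that the variance of $g$ stays bounded away from zero. Let $Y$ be the uniform spanning tree of the infinite square lattice. Directing $Y$ and its dual towards infinity gives the dimer measure of maximal entropy~\cite{BP}. Under that measure, $\Phi$ converges in distribution to a Gaussian of positive variance~\cite[Theorem 1]{dT}.

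Both $D$ and $Y$ can be coupled to contain the same tree $W_{L/16}$, by (\ref{eq:dom}) and by the monotonicity of wired trees in the domain. By (\ref{eq:conn}), this tree connects the ball of radius $3\sqrt L$ with probability $1-o(1)$. In that case $D$ and $Y$ agree on the ball, since any further edge would close a contractible cycle. By (\ref{eq:G}), the event $G(\ell,\sqrt L)$ also has probability $1-o(1)$. On it, the counting argument above forces the same directions in $D$ and $Y$, and in their duals. Hence $\Phi$ has the same Gaussian limit on the torus, and ${\rm Var}\,g\ge c$ for large $L$.

Write $(\cdot,\cdot)$ for the inner product of the uniform distribution. A spin flip at $x$ changes $g$ by at most $\ell^{-2}|\varphi(x/\ell)|$, so
\begin{equation}
e_{\cal M}=(g,(1-{\cal M})g)\le\tfrac12\sum_x\ell^{-4}\varphi(x/\ell)^2\le C\ell^{-2}=CL^{-6/11}.
\end{equation}
The cluster update leaves $g$ unchanged on $G(\ell,L/16)$, and $|g|\le1$. So
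\begin{equation}
e_{\cal C}=(g,(1-{\cal C})g)\le C_\delta L^\delta(\ell/L)^{3/4}=C_\delta L^{-6/11+\delta}.
\end{equation}

The matrix $\cal CM$ has the same eigenvalues as the symmetric matrix ${\cal S}={\cal M}^{1/2}{\cal C}{\cal M}^{1/2}$. We have $0\le1-{\cal C}\le2$ and $(1-{\cal M}^{1/2})^2\le1-{\cal M}$. Therefore
\begin{align*}
(g,(1-{\cal S})g)&=e_{\cal M}+({\cal M}^{1/2}g,(1-{\cal C}){\cal M}^{1/2}g)\\
&\le e_{\cal M}+2e_{\cal C}+4\|g-{\cal M}^{1/2}g\|^2\le5e_{\cal M}+2e_{\cal C}.
\end{align*}
The variational principle now gives
\[
1-e^{-1/\tau_{exp}}\le\frac{5e_{\cal M}+2e_{\cal C}}{{\rm Var}\,g}\le C_\delta L^{-6/11+\delta},
\]
which proves B.

The bound $6/11\approx0.545$ is consistent with the values $0.55$ and $0.66(5)$ measured for the standard algorithm. For the modified rule of Ref.~\cite{CH}, it shows that neither the fitted exponents near $0.4$ nor logarithmic growth can describe the slowest mode asymptotically. It places no restriction on the integrated autocorrelation time of a particular observable such as the magnetization.

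\section{THE TRIANGULAR LATTICE ISING ANTIFERROMAGNET}
\label{sec:tri}

Take $T=0$ and $L$ divisible by 3. In a ground state every triangle has exactly one unsatisfied link. The downward triangles split into three $\sqrt3\times\sqrt3$ sublattices, and we select one of them. A tile consists of a selected downward triangle and its three upward neighbours. It is a triangle of side 2, with six sites and nine links, and these tiles partition the links.

The three inner sites $a_1,a_2,a_3$ are the entrances. The corners $b_1,b_2,b_3$ are the exits, with $b_i$ opposite $a_i$. Each site is an inner site of one tile and a corner of one other.

A configuration is a ground state if and only if each of the four triangles in every tile has one unsatisfied link. Indeed, the upward triangles contain every link once, so this condition already fixes the energy at its minimum.

The central triangle meets the condition when one inner spin, say $\sigma_{a_i}$, differs from the other two. Its unsatisfied link then belongs to the triangle with corner $b_i$, which forces $\sigma_{b_i}=\sigma_{a_i}$. The other two corners are unconstrained. The indicator of the condition is therefore exactly
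\[
I_{b_1}+I_{b_2}+I_{b_3},\qquad\text{with}\quad
\epsilon_{a_jb_i}=\begin{cases}+1,&j=i,\\-1,&j\ne i.\end{cases}
\]
This is (i), with $d=3$ and $r=1$.

The tile centres form a triangular lattice of spacing $\sqrt3$. The arrows are its edges, directed along three directions at $120^\circ$, which gives (iii). A passage from $a_i$ to $b_i$ is straight and positive. Every other passage turns by $\pm120^\circ$ and is negative. A cycle with $n_+$ left turns and $n_-$ right turns has $n_+-n_-=3\nu$, so its sign is $(-1)^{n_++n_-}=(-1)^\nu$. This is (ii), and the proof of A is complete.

The six-link tile of Ref.~\cite{CH} failed because it froze the lattice into one cluster. Large clusters do no harm here, since the bonds are generated afresh without reference to an earlier spin configuration.

\section{CONCLUSIONS}

Both models for which Ref.~\cite{CH} found generalized cluster algorithms effective admit freeze/delete operations whose bonds form a directed forest. Frustration then excludes precisely the contractible cycles, and cycle popping imposes this constraint exactly. The result is an exact sampler whose cost exceeds that of a single sweep by a factor $O(\log L)$. The KBD algorithm, by contrast, has power-law critical slowing down with $z_{exp}\ge6/11$.

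The construction does not cover the triangular antiferromagnet at positive temperature, spin glasses, or three dimensional models, for which we have found no decomposition satisfying (i) and (ii). We have not optimized the constants in the rejection step or tested the algorithm numerically. Whether $6/11$ is the exact KBD exponent remains open.

\begin{thebibliography}{99}
\bibitem{SW} R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. {\bf 58}, 86 (1987); U. Wolff, Phys. Rev. Lett. {\bf 62}, 361 (1989).
\bibitem{KBD} D. Kandel, R. Ben-Av and E. Domany, Phys. Rev. Lett. {\bf 65}, 941 (1990); Phys. Rev. B {\bf 45}, 4700 (1992).
\bibitem{villain} J. Villain, J. Phys. C {\bf 10}, 1717 (1977).
\bibitem{CH} P. D. Coddington and L. Han, {\it On generalized cluster algorithms for frustrated spin models}, arXiv:cond-mat/9402030.
\bibitem{KR} W. Kerler and P. Rehberg, {\it Cluster mechanisms in the fully frustrated Ising model}, arXiv:cond-mat/9401063.
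\bibitem{worm} W. Zhang, T. M. Garoni and Y. Deng, arXiv:0811.2042; Y. Wang, H. De Sterck and R. G. Melko, arXiv:1007.3754; G. Rakala and K. Damle, arXiv:1612.00851.
\bibitem{wilson97} D. B. Wilson, {\it Determinant algorithms for random planar structures}, Proc. 8th ACM--SIAM Symposium on Discrete Algorithms (1997).
\bibitem{TM} C. K. Thomas and A. A. Middleton, Phys. Rev. E {\bf 80}, 046708 (2009).
\bibitem{liu} J. Liu, T. Chen, T. Che, L. Wang, Y. Deng and P. Zhang, arXiv:2608.24382.
\bibitem{MS} M. Mucha and P. Sankowski, Algorithmica {\bf 45}, 3 (2006).
\bibitem{KPW} R. Kenyon, J. Propp and D. B. Wilson, Electron. J. Combin. {\bf 7}, R25 (2000).
\bibitem{wilson96} D. B. Wilson, {\it Generating random spanning trees more quickly than the cover time}, Proc. 28th ACM Symposium on Theory of Computing (1996).
\bibitem{torus} J. Dub\'edat and R. Gheissari, arXiv:1407.6227; N. Berestycki, B. Laslier and G. Ray, arXiv:1908.00832.
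\bibitem{KK} A. Kassel and R. Kenyon, Ann. Probab. {\bf 45}, 932 (2017); M. Fanuel and R. Bardenet, arXiv:2208.14797 and arXiv:2404.14803.
\bibitem{CM} L. Chayes and J. Machta, Physica A {\bf 254}, 477 (1998).
\bibitem{LS} X.-J. Li and A. D. Sokal, Phys. Rev. Lett. {\bf 63}, 827 (1989).
\bibitem{henley} C. L. Henley, J. Stat. Phys. {\bf 89}, 483 (1997).
\bibitem{forman} R. Forman, Topology {\bf 32}, 35 (1993); R. Kenyon, Ann. Probab. {\bf 39}, 1983 (2011).
\bibitem{huber} M. Huber, {\it Nearly optimal Bernoulli factories for linear functions}, Combin. Probab. Comput. {\bf 25}, 577 (2016), arXiv:1308.1562.
\bibitem{lyons} R. Lyons, {\it Determinantal probability measures}, Publ. Math. IH\'ES {\bf 98}, 167 (2003).
\bibitem{masson} R. Masson, {\it The growth exponent for planar loop-erased random walk}, Electron. J. Probab. {\bf 14}, 1012 (2009), arXiv:0806.0357.
\bibitem{LL} G. F. Lawler and V. Limic, {\it Random Walk: A Modern Introduction} (Cambridge University Press, 2010), chapter 6.
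\bibitem{BP} R. Burton and R. Pemantle, Ann. Probab. {\bf 21}, 1329 (1993).
\bibitem{dT} B. de Tili\`ere, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 43}, 729 (2007), arXiv:math/0512395.
\end{thebibliography}

\end{document}
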